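# Energy-dependent cutoff and high-energy tail of mass distributions in fragmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the model of Ching, Yiu and Lo, in which $N$ Lennard-Jones particles receive radial velocities $Cx$ and then obey Newton's laws. Its fragment mass distribution has so far been examined by simulation. We prove bounds on this distribution that are uniform in $N$ and hold at all late times. In two dimensions, the mass-weighted mean fragment mass is at most a constant plus a multiple of $C^{-2}\ln(2+1/C)$, at every input energy. Hence there is no critical point at nonzero expansion rate, and the effective exponent has a lower bound that grows logarithmically with the energy. At high energy and initial temperature $T$, the mean number of fragments of mass at least $m$ is at most $N\exp(-cC^2m^2/T)$. For a triangular crystal we obtain a lower bound of the same form, for all $m$ with nearest-neighbour forces and for $m\le7$ with any range. The high-energy tail is then Gaussian rather than exponential, and the effective exponent grows linearly with the energy. The upper bounds extend to three dimensions.

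keywords: Fragmentation; Mass distributions; Energy dependence; Rigorous bounds

## I. Introduction

A body that receives enough energy in a short time breaks into pieces of many sizes. The number $F(m)$ of pieces of mass at least $m$ can often be fitted by $m^{-\alpha}$ over some range. How $\alpha$ and the range depend on the energy has been debated for almost thirty years.

Oddershede, Dimon and Bohr [1] found exponents that depend on the shape of the body but not on its material, and proposed that fragmentation is self-organized. Later experiments on glass rods [2] and liquid drops [3] gave exponents that rise with the energy.

Analytical treatments start from an assumed rule of breakup. Grady [4] balanced local kinetic energy against surface energy, and obtained a fragment diameter proportional to $C^{-2/3}$ at expansion rate $C$. Power laws have been derived from hierarchical splitting [5], from the branching and merging of cracks [6], and from a principle of maximal randomness [7].

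Molecular dynamics, applied to this problem by Holian and Grady [8], needs no such rule. Ching, Yiu and Lo [9] simulated a freely expanding Lennard-Jones body. As the input energy rose, the power-law region shrank and its exponent increased. At very high energy $F(m)$ looked exponential, but the fragments were so small that they left this limit open and suggested that a larger $N$ was needed.

Later simulations do not agree with one another. Diehl *et al.* [10] and Araripe *et al.* [11] found an essentially constant exponent in the same model, and Ref. [11] attributes the energy dependence to a cutoff factor $\exp[-(m/m_0)^\gamma]$. In impact simulations the exponent has been reported to grow logarithmically with the energy [12], to drift only because the cutoff moves [13], or to reflect a mixture of two mechanisms [14]. A critical point resembling that of percolation has also been proposed [15,16].

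We know of no earlier bound on $F(m)$ for this model that has been derived from the equations of motion. Conservation of energy is of little help, since a few particles could carry off the whole input. Dispersive estimates for hard spheres [17,18] use the absence of attraction. The convexity method of Graf and Dereziński [19,20] allows attraction, but treats a fixed number of particles.

In this paper we derive such bounds with constants independent of $N$. They show that the power-law region must retreat as the energy grows, and they answer the high-energy question of Ref. [9]. Section II defines the model. The results are stated and proved in Sec. III and compared with earlier work in Sec. IV. Section V concludes.

## II. The Model

The body consists of $N\ge2$ particles of unit mass in dimension $d=2$ or $3$, with free boundaries. The pair potential is

$$V(r)=V_0\,(r^{-12}-2r^{-6})\,\chi(r). \tag{1}$$

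Here $0\le\chi\le1$ is smooth, equals 1 on a neighbourhood of $(0,1]$, and vanishes for $r\ge r_c$. Reference [9] has $d=2$, $V_0=5$ and $r_c=3$. We smooth the truncation so that the motion is uniquely defined for all time.

It is convenient to start the clock at $t_0=1/C$. The initial state satisfies

$$|x_i-x_j|\ge a\quad(i\ne j),\qquad v_i=Cx_i+w_i, \tag{2}$$

and is otherwise arbitrary. We write $\Theta=N^{-1}\sum_i|w_i|^2$. The $w_i$ are called *thermal* if their components are independent centred Gaussians of variance $T$, and $\langle\cdot\rangle$ denotes the average over them.

Reference [9] measures the input by the ratio $R$ of the initial kinetic energy to the magnitude of the initial potential energy. Apart from the thermal part, $R\propto C^2$ for a given body. For a compact cohesive body, $R$ is of order $C^2N^{2/d}$.

Two particles are linked if they are within distance $r_c$, and the fragments are the connected components. Let $n_t(m)$ be the number of fragments of mass $m$ at time $t$, and let $F_t(m)=\sum_{m'\ge m}n_t(m')$.

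The letters $K$ and $c$ denote large and small positive constants, which may change from line to line. They depend only on $d$, $V$ and $a$.

## III. Results

### A. Bounds on the distribution and on the exponent

The first result holds at every energy and for every trajectory.

**Theorem 1.** *For every $C>0$, every initial state (2), every integer $M\ge2$ and all $t\ge KM/C$,*

$$\frac1N\sum_{m\ge2}m\,\min(m,M)^{2/d}\,n_t(m)\le\mu,\qquad \mu=K(1+\Theta)\,\frac{\ln(2+1/C)}{C^2}. \tag{3}$$

At high energy we can bound the whole tail.

**Theorem 2.** *Let the $w_i$ be thermal, $C^2\ge K(1+T)$ and $m\ge2$. Each particle has probability at most $\exp(-cC^2m^{1+2/d}/T)$ of belonging, at some time $t\ge Km/C$, to a fragment of mass at least $m$. In particular, at all such times,*

$$\langle F_t(m)\rangle\le N\exp\left(-c\,C^2m^{1+2/d}/T\right). \tag{4}$$

**Theorem 3.** *Let $d=2$, and let the particles start on the triangular lattice of spacing $a=1$. Suppose that either $r_c<\sqrt3$ and $m\ge2$, or $r_c$ is arbitrary and $2\le m\le7$. Suppose also that, for at least half of the particles, all sites within distance $4\sqrt m$ are occupied. If the $w_i$ are thermal, $T\le1$ and $C\ge K$, then for all $t\ge K/C$*

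$$\langle F_t(m)\rangle\ge N\exp\left(-K\,C^2m^2/T\right). \tag{5}$$

To express these results in terms of the exponent, define

$$\alpha(m)=\frac{\ln[F(1)/F(m)]}{\ln m}.$$

This is the mean steepness of the log-log plot between masses 1 and $m$. It equals $\alpha$ for a pure power law.

At late times we may take $M=N$ in (3), which gives $F(m)\le\mu Nm^{-1-2/d}$ for $m\ge2$. Hölder's inequality applied to $N=\sum m\,n(m)$ gives $F(1)\ge N(1+\mu)^{-d/2}$. Therefore

$$\alpha(m)\ge1+\frac2d-\frac{\ln[\mu(1+\mu)^{d/2}]}{\ln m}. \tag{6}$$

For a given body and a given range of masses, the right side increases logarithmically with $R$.

Under the hypotheses of Theorem 3, Theorem 2 also gives $\langle F(1)\rangle\ge N/2$. The late-time exponent of the averaged distribution then satisfies

$$c\,\frac{C^2m^2}{T\ln m}\le\alpha(m)\le K\,\frac{C^2m^2}{T\ln m}, \tag{7}$$

so it lies between two constant multiples of the input energy.

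We now prove the three theorems.

### B. Motion in the expanding frame

Put $y_i=x_i/t$ and $u_i=v_i-y_i$, so that $\dot y_i=u_i/t$. A particle that follows the uniform expansion is at rest in $y$-space, whereas a fragment shrinks to a point. We shall show that mass cannot be moved far in $y$-space.

Let $U$ be the potential energy, $\nu_i$ the number of particles linked to $i$, and $Q=\sum r^{-12}$. Sums involving $r$ run over linked pairs. Every configuration satisfies

$$\sum_i\nu_i^2+\sum r|V'|+|U|\le K(N+Q),\qquad U\ge cQ-KN,\qquad \sum(rV'+V)\le KN. \tag{8}$$

To see this, divide space into cubes of diameter $r_c$. If a cube holds $k\ge2$ particles, cut it into $\lfloor(k/2)^{1/d}\rfloor^d$ equal subcubes. At least $k/2$ pairs share a subcube, so the cube contributes at least $ck^{1+12/d}\ge ck^3$ to $Q$. Each cube is within range of boundedly many others, so $\sum\nu_i^2\le K(N+Q)$.

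Two applications of the Cauchy–Schwarz inequality now give $\sum r^{-6}\le KN^{1/4}(N+Q)^{3/4}$. The rest of (8) follows from $V=V_0r^{-12}+O(r^{-6})$ and $rV'=-12V_0r^{-12}+O(r^{-6})$.

For later use we allow more general initial data than (2). Let $b=aC$, and let $p_1,\dots,p_N$ be points with mutual distances at least $b$. For an arbitrary state at time $t_0=1/C$, set

$$\mathcal E=\Big[N+Q+\sum_i\big(|u_i|^2+|y_i-p_i|^2\big)\Big]_{t=t_0}.$$

For the data (2) we take $p_i=y_i(t_0)$, and then $\mathcal E\le KN(1+\Theta)$.

Let $E=\frac12\sum|u_i|^2+U$. We also allow, for the moment, external forces $f_i$ with $t|f_i|\le K$. Newton's laws and (8) give

$$t\dot E=-\sum|u_i|^2+\sum rV'+t\sum u_i\cdot f_i\le-E+KN.$$

Hence $E\le K\mathcal E$ at all times, and by (8)

$$|E|+\sum|u_i|^2+Q+\sum\nu_i^2+\sum r|V'|\le K\mathcal E. \tag{9}$$

Until Sec. III D there are no external forces. For a $C^2$ function $\phi$, define $G_\phi(t)=t\sum_i\phi(y_i)$. Differentiating twice,

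$$t\ddot G_\phi=\sum_iu_i\cdot\nabla^2\phi(y_i)\,u_i-\sum rV'(r)\;e\cdot\overline{\nabla^2\phi}\,e. \tag{10}$$

Here $e$ is the unit vector along a pair, and the bar averages the Hessian over the segment joining the pair in $y$-space. Taylor's formula gives

$$\begin{aligned}\Delta_\phi(t)&:=\sum_i\Big[\phi(y_i(t))-\phi(y_i(t_0))-\big(1-\tfrac{t_0}{t}\big)\,u_i(t_0)\cdot\nabla\phi(y_i(t_0))\Big]\\&=\int_{t_0}^t\big(1-\tfrac st\big)\,\ddot G_\phi(s)\,ds.\end{aligned} \tag{11}$$

Call a finite family $\{\phi_z\}$ *admissible* if $\sum_z\|\nabla^2\phi_z(y)\|\le1$ for all $y$, in operator norm. For such a family, (9) and (10) give

$$\sum_z|\ddot G_{\phi_z}|\le K\mathcal E/t. \tag{12}$$

We convert bounds on $\Delta_\phi$ into bounds on displacements by Rio's inequality, in the form due to Bołbotowski and Bouchitté [21]. For any points $y_i$ and $\zeta_i$,

$$\min_\pi\sum_i|y_i-\zeta_{\pi(i)}|^2\le4\sup_{\|\nabla^2\phi\|\le1}\sum_i[\phi(\zeta_i)-\phi(y_i)], \tag{13}$$

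where $\pi$ runs over permutations.

We include a proof for completeness. If the identity is optimal, the pairs $(y_i,\zeta_i)$ are cyclically monotone, so $\zeta_i\in\partial\psi(y_i)$ for a convex function $\psi$ [22]. The function

$$\phi(\xi)=\tfrac12\min_y\big[\psi(y)+\tfrac12|2\xi-y|^2\big]-\tfrac12|\xi|^2$$

has a 1-Lipschitz gradient, equal to $(\zeta_i-y_i)/2$ at the midpoint of $y_i$ and $\zeta_i$. Expanding about the midpoint gives $\phi(\zeta_i)-\phi(y_i)\ge|\zeta_i-y_i|^2/4$. Smoothing $\phi$ proves (13).

Now take $\zeta_i=y_i(t_0)+(1-t_0/t)u_i(t_0)$. Then $\sum|\zeta_i-p_i|^2\le2\mathcal E$, and the sum on the right of (13) is at most $|\Delta_\phi|+\mathcal E/2$. Thus

$$D(t):=\min_\pi\sum_i|y_i(t)-p_{\pi(i)}|^2\le K\Big(\mathcal E+\sup_{\|\nabla^2\phi\|\le1}|\Delta_\phi(t)|\Big). \tag{14}$$

Call a group of at least two particles *tight* if its diameter in $y$-space is at most $b/2$. Within a tight group $A$, the vectors $y_i-p_{\pi(i)}$ are at least $b/2$ apart. At most one of them is shorter than $b/4$, and at most $(1+4s/b)^d$ are shorter than $s$. Their squares therefore sum to at least $cb^2|A|^{1+2/d}$. For disjoint tight groups we obtain

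$$\sum_A|A|^{1+2/d}\le KD(t)/C^2. \tag{15}$$

Equations (11), (12) and (14) give the preliminary bound

$$D(t)\le K\mathcal E\,(1+\ln Ct). \tag{16}$$

This diverges with time, so it says nothing about the steady state. The main step is to remove the divergence.

### C. A bound uniform in time

**Proposition 4.** *Let $\Lambda=\ln(2+1/C)$. For every admissible family,*

$$\sum_z\sup_{t\ge t_0}|\Delta_{\phi_z}(t)|\le K\Lambda\mathcal E. \tag{17}$$

*Moreover, for integers $M\ge2$ and $t\ge KM/C$,*

$$\sum_{m\ge2}m\min(m,M)^{2/d}\,n_t(m)\le K\Lambda\mathcal E/C^2. \tag{18}$$

Theorem 1 is (18) for the data (2).

If $\phi$ is convex, only the attractive forces can make (10) negative. The following lemma limits their accumulated effect. The idea of maximizing over cluster decompositions comes from Refs. [19,20]. We need a version whose error is polynomial in the number of particles.

**Lemma 5.** *Let a set $A$ of particles be isolated during $[s_-,s_+]$, let $s_-<s<s_+$, and let $\phi$ be convex. Let $\omega$ be the diameter of $\{\nabla\phi(y_i(s)):i\in A\}$. Then, at time $s$, the function $G^A(t)=t\sum_{i\in A}\phi(y_i)$ exceeds its chord between $s_-$ and $s_+$ by at most $\omega r_c|A|(|A|-1)/4$.*

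*Proof.* For $j\in A$ define the linear function

$$\Pi_j(x,t)=t\,\phi(y_j(s))+\nabla\phi(y_j(s))\cdot\big(x-t\,y_j(s)\big).$$

It satisfies $\Pi_j(x,t)\le t\phi(x/t)$, with equality at $(x_j(s),s)$. Fix $\eta>\omega r_c/2$. For each colouring $\sigma:A\to A$, put

$$\Gamma_\sigma(t)=\sum_{i\in A}\Pi_{\sigma(i)}(x_i(t),t)+\eta\,\#\{i<j:\sigma(i)=\sigma(j)\},$$

and let $\Gamma=\max_\sigma\Gamma_\sigma$. Then $G^A(s)\le\Gamma(s)$, and $\Gamma\le G^A+\eta|A|(|A|-1)/2$ at all times. It suffices to show that $\Gamma$ is convex.

Let $\sigma$ be maximal at time $t$, and suppose $\sigma(i)\ne\sigma(j)$. Consider two separate changes: giving $i$ the colour of $j$, and giving $j$ the colour of $i$. Their effects on the number of equally coloured pairs add up to 2. Their effects on the linear terms add up to at least $-\omega|x_i-x_j|$. Maximality gives $2\eta\le\omega|x_i-x_j|$, so $|x_i-x_j|>r_c$.

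Different colours therefore do not interact near time $t$. Each colour class has constant momentum there, so $\Gamma_\sigma$ is affine near $t$. The continuous function $\Gamma$ thus has a local supporting line at every interior point, and is convex. ∎

*Proof of Proposition 4.* Let $s_k=k^2/C$ for $k\ge1$. Let $h_k$ be the piecewise linear function on $[t_0,\infty)$ with $h_k(s_l)=\delta_{kl}$, and put $J_k(\phi)=\int h_k\ddot G_\phi\,dt$. For $k\ge2$, this is the increase in slope between the two successive chords of $G_\phi$ that meet at $s_k$.

We first show that, whenever $0\le\nabla^2\phi\le2$,

$$J_k(\phi)\ge-\epsilon_k\mathcal E\quad(k\ge2),\qquad\text{with}\quad\sum_{k\ge2}\epsilon_k\le K\Lambda, \tag{19}$$

where the $\epsilon_k$ do not depend on $\phi$.

Fix $k\ge2$ and let $I=[s_{k-1},s_{k+1}]$, so that $\int_Idt/t\le K/k$. Join two particles if they are linked at some time in $I$. The connected components, which we call clusters, are isolated during $I$.

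For a cluster $A$, take the $y$-paths of its particles during $I$, together with $|A|-1$ links that connect them. They form a connected graph of length at most

$$L_A=\sum_{i\in A}\int_I|u_i|\frac{dt}t+\frac{|A|r_c}{s_{k-1}}.$$

By (9),

$$\sum_AL_A\le K\mathcal E\gamma_k,\qquad\gamma_k=\frac1k+\frac C{k^2}.$$

Choose an integer $M\ge2$. For clusters with $|A|<M$, apply Lemma 5 with $\omega\le2L_A$. The two halves of $I$ have length at least $k/C$. These clusters therefore contribute at least $-K\mathcal E\,M(M-2)\,C\gamma_k/k$ to $J_k$.

Let $N_M$ be the number of particles in the remaining clusters. In each such cluster, walk round the graph, using every edge twice. List the particles in the order in which the points $y_i(s_k)$ are met. From this list form $\lfloor|A|/M\rfloor\ge|A|/2M$ consecutive groups of $M$ particles. Their diameters sum to at most $2L_A$.

At most $4\sum L_A/b$ of all these groups fail to be tight. The number of tight groups is bounded by (15) and (16). Hence

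$$N_M\le K\mathcal E\left[\frac{\ln2k}{C^2M^{2/d}}+\frac{M\gamma_k}C\right],$$

and trivially $N_M\le\mathcal E$. Since $rV'$ is bounded above, these particles contribute to (10) at least $-K\sum\nu_i\ge-K\sqrt{N_M\mathcal E}$, where the sum is over them alone. We may therefore take

$$\epsilon_k=\frac Kk\left[M(M-2)\,C\gamma_k+\min\Big\{1,\ \frac{\ln2k}{C^2M^{2/d}}+\frac{M\gamma_k}C\Big\}^{1/2}\right].$$

Let $k_0=\max(C,1/C)^{8d}$. There are three cases.

- For $k>k_0$, choose $M=\lceil2k^{1/4}\rceil$. The bracket is at most $Kk^{-1/(8d)}\sqrt{\ln2k}$, so these terms sum to at most $K$.
- For $k\le k_0$ and $C\le1$, choose $M=2$. Then $\epsilon_k\le K/k$, and the sum is at most $K\Lambda$.
- For $k\le k_0$ and $C>1$, again choose $M=2$. Then $\epsilon_k\le K[k^{-3/2}+\sqrt{\ln2k}/(Ck)]$, and the sum is at most $K[1+(\ln2k_0)^{3/2}/C]\le K$.

This proves (19).

Next let $q(y)=|y|^2/2$. Then $\dot G_q=\frac12\sum(|v_i|^2-|u_i|^2)$, which is the conserved energy minus $E$. The sum $\sum_{k=2}^lJ_k(q)$ telescopes to a difference of two averages of $\dot G_q$, so it is at most $K\mathcal E$ by (9).

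Apply (19) to $q-\sum_z\operatorname{sign}(J_k(\phi_z))\,\phi_z$. This gives $\sum_z|J_k(\phi_z)|\le J_k(q)+\epsilon_k\mathcal E$. Summing over $k$, and using (12) for $k=1$, we find

$$\sum_{k\ge1}\sum_z|J_k(\phi_z)|\le K\Lambda\mathcal E.$$

The kernel $(1-s/t)_+$ in (11) equals its interpolant $\sum_k(1-s_k/t)_+h_k(s)$, except on the interval $[s_k,s_{k+1}]$ that contains $t$. There the two differ by at most $2/k$. Thus

$$\sup_t|\Delta_\phi(t)|\le\sum_{k\ge1}\Big(|J_k(\phi)|+\frac2k\int_{s_k}^{s_{k+1}}|\ddot G_\phi|\,ds\Big).$$

Summed over an admissible family, the integral terms are at most $K\mathcal E\sum k^{-2}$ by (12). This proves (17).

By (14) we now have $D(t)\le K\Lambda\mathcal E$ at all times. Let $t\ge16r_cM/b$. A fragment of mass $2\le m\le M$ is then tight. For a fragment with $m>M$, a walk round a spanning tree has $y$-length at most $2mr_c/t\le mb/8M$. It yields at least $m/2M$ consecutive groups of $M$ particles, of which at most $m/4M$ fail to be tight. Applying (15) to all the tight groups proves (18). ∎

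### D. The tail at high energy

We now show that at large $C$ the system splits into groups that soon stop interacting with one another forever, and that a large group requires a large thermal fluctuation. The argument is of Peierls type. Decompositions into dynamically isolated clusters go back to Sinai [23].

Take the data (2), with $p_i=y_i(t_0)$. Set

$$\rho=b+Cr_c,\qquad\kappa=1+2r_c/a,\qquad t_1=\kappa/C.$$

Divide $y$-space into cubic cells of diameter $b/16$. Two cells are adjacent if their distance is at most $3\rho$. An *animal* is a finite connected set of cells. For an animal $\mathcal A$, define

$$S(\mathcal A)=\{i:\operatorname{dist}(p_i,\mathcal A)\le\rho\},\qquad W(\mathcal A)=\sum_{i\in S(\mathcal A)}|w_i|^2.$$

The ratio $\rho/b$ is a constant. Hence $|S(\mathcal A)|\le K|\mathcal A|$, and at most $K^k$ animals of $k$ cells contain a given cell.

A cell is *marked* if it contains a point $y_i(t)$, with $t\ge t_0$, that is at least $b/4$ from every $p_j$. Velocities are bounded, so finitely many cells are marked. A particle is *quiet* if $|y_i(t)-p_i|<b/4$ for all $t$, and *restless* otherwise.

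A restless particle is always within $b/2$ of a marked cell. Indeed, either it lies in a marked cell, or it lies in an open ball of radius $b/4$ about some $p_j$. Its path is not contained in that ball, so it meets the boundary, and it marks a cell there.

**Lemma 6.** *Let $C\ge K$. Allow external forces of size at most a fixed constant per particle, acting only for $t\le t_1$. Then every connected component $\mathcal A$ of the marked cells satisfies*

$$W(\mathcal A)\ge c_1C^2|\mathcal A|. \tag{20}$$

*Every fragment of mass at least $m\ge2$ at a time $t\ge Km/C$ lies in $S(\mathcal A)$ for a component with*

$$W(\mathcal A)\ge c_1C^2\big(|\mathcal A|+m^{1+2/d}\big). \tag{21}$$

*The constants $c_1>0$ and $K$ may also depend on the force bound.*

*Proof.* By continuity, a restless particle stays within $b/2$ of a single component. It belongs to $S=S(\mathcal A)$ exactly when that component is $\mathcal A$.

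Let $i\in S$ and $j\notin S$. If $j$ is restless, then $|y_i-y_j|>2\rho-b$. If $i$ is restless and $j$ is quiet, then $|y_i-y_j|>\rho-3b/4$. Both bounds exceed $Cr_c\ge r_c/t$, so such pairs are never linked.

Two quiet particles are always more than $tb/2\ge a/2$ apart, and more than $r_c$ apart for $t\ge t_1$. Hence $S$ feels bounded outside forces until $t_1$ and is isolated afterwards.

Put $\mathcal E_S=|S|+W(\mathcal A)$ and take $C\ge\kappa$. Then (9) applies to $S$ on $[t_0,t_1]$, with right side $K\mathcal E_S$. The path lengths $\lambda_i=\int_{t_0}^{t_1}|u_i|\,dt/t$ consequently satisfy $\sum_S\lambda_i^2\le K\mathcal E_S$. We may now apply Proposition 4 to $S$ from time $t_1$, with rate $C/\kappa$ and the same points $p_i$. In this application $\Lambda\le\ln3$ and $\mathcal E\le K\mathcal E_S$.

For each cell $z\in\mathcal A$, take a smooth bump $\phi_z\ge0$ that is at least $cb^2$ on $z$ and is supported within $b/8$ of $z$. The supports have bounded overlap, so the family is admissible for small $c$. Each bump vanishes near every $p_j$. Integrating along the path of particle $i$ gives

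$$\sum_z\sup_{t\le t_1}|\nabla\phi_z(y_i)|\le\lambda_i,\qquad\sum_z\sup_{t\le t_1}\phi_z(y_i)\le\lambda_i^2.$$

Every cell of $\mathcal A$ is visited by a particle of $S$, namely one that marks it. Therefore (17) gives

$$cb^2|\mathcal A|\le\sum_z\sup_{t\ge t_0}\sum_{i\in S}\phi_z(y_i(t))\le\sum_{i\in S}\big(\lambda_i^2+\lambda_i|u_i(t_1)|\big)+K\mathcal E_S\le K\mathcal E_S.$$

Since $|S|\le K|\mathcal A|$, this yields (20) for large $C$. It also yields $\mathcal E_S\le KW(\mathcal A)$.

After $t_1$, a fragment with more than one particle contains a restless particle, so it lies within one set $S(\mathcal A)$. Equation (18) for that set, with $M=m$, gives $m^{1+2/d}\le KW(\mathcal A)/C^2$. Combining this with (20) and decreasing $c_1$ gives (21). ∎

*Proof of Theorem 2.* The sets $S(\mathcal A)$ depend only on the initial positions, and $\langle e^{|w_i|^2/4T}\rangle=2^{d/2}$. Fix a cell $z$ and a number $s\ge0$. Markov's inequality and the count of animals give

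$$\Pr\big[W(\mathcal A)\ge c_1C^2(|\mathcal A|+s)\text{ for some }\mathcal A\ni z\big]\le e^{-c_1C^2s/4T}\sum_{k\ge1}\big(Ke^{-c_1C^2/4T}\big)^k. \tag{22}$$

The last sum is as small as we wish when $C^2/T$ is large. Each $p_i$ is within $\rho$ of at most $K$ cells. Summing (22) over these cells, with $s=m^{1+2/d}$, proves the theorem. ∎

### E. The matching lower bound

To prove Theorem 3, we let the thermal velocities cancel the expansion on a hexagon, and show that nothing disturbs the hexagon afterwards.

Let $\ell=\max(4,\lceil\sqrt m\,\rceil)$. Let $P$ be a fully occupied lattice hexagon of side $\ell$, so that $m\le|P|\le Km$. At least $N/2$ particles are centres of such hexagons. If $x_c$ is the centre, the Galilean transformation $x\to x-Ctx_c$ moves it to the origin and preserves (2).

Let $g(x)$ be the largest projection of $x$ on the six unit normals of the hexagon. With $\beta=\sqrt3/2$, we have $g\le\beta\ell$ on $P$ and $g\ge\beta(\ell+1)$ on all other sites. We call the particles outside $P$ *outer* particles.

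Fix a small constant $\delta>0$, and consider two independent events.

(i) The initial velocities satisfy $\sum_{i\in P}|v_i|^2\le\delta$.

(ii) No animal that meets $\{y:g(y)\le C(\ell+r_c+2)\}$ satisfies (20), where $W$ is computed from the outer particles only.

The ball in (i) is symmetric, so shifting the Gaussian density gives

$$\Pr(\mathrm i)\ge e^{-C^2\sum_P|x_i|^2/2T}\,\Pr\Big[\sum_P|w_i|^2\le\delta\Big]\ge e^{-KC^2m^2/T}\Big(1+\frac{2|P|T}{\delta}\Big)^{-|P|}.$$

The last step requires $|w_i|^2\le\delta/|P|$ for each $i$ and uses $1-e^{-s}\ge s/(1+s)$.

Event (ii) is an intersection of at most $K\ell^2$ events, one for each cell. Each has probability at least $1/2$ by (22), and each is decreasing in the independent variables $|w_j|$. Such events are positively correlated by Harris's inequality [24], so $\Pr(\mathrm{ii})\ge2^{-K\ell^2}$. Since $T\le1\le C$, both events occur with probability at least $\exp(-KC^2m^2/T)$. We assume from now on that they do.

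*The hexagon detaches permanently.* Let $H_P$ and $U_P$ be the total and potential energies of $P$ alone. Let $t^*$ be the first time at which one of the following occurs:

(a) $H_P\ge U_P(t_0)+\delta$;

(b) an outer particle has both $g(y_j)\le C(\ell+r_c+1)$ and $|y_j-p_j|\ge C/4$.

Before $t^*$, the speeds in $P$ are at most $K\ell$, by (8) and $U_P(t_0)\le0$. For large $C$, outer particles with $g(y_j)>C(\ell+r_c+1)$ are then out of range of $P$. The remaining outer particles satisfy $|y_j-p_j|<C/4$. They are at least $1/2$ apart, and for $i\in P$

$$|x_j-x_i|\ge g(x_j)-g(x_i)\ge\tfrac12+\big[\beta\ell-g(x_i(t_0))\big]+\tfrac12C\ell\,(t-t_0).$$

Thus the outer particles act on at most $K\ell$ particles of $P$, and only for a time $\tau=2r_c/(C\ell)$. During this time the particles of $P$ move by at most $K/C\le1/4$. All forces on them, and all forces that they exert on outer particles, are therefore bounded by $K$ per particle.

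The work done on $P$ is at most $K\ell\tau(\sqrt\delta+K\tau)\le K/C$. This is less than $\delta/4$ for large $C$. Since $H_P(t_0)\le U_P(t_0)+\delta/2$, alternative (a) does not occur at $t^*$.

Suppose that (b) occurs at $t^*$. Regard the outer particles as a separate system, driven by the forces from $P$ until $t^*$ and by no external force afterwards. Lemma 6 applies to this system because $t_0+\tau\le t_1$. The particle in (b) is restless, so it is within $C/2$ of a marked cell. The component of that cell satisfies (20), which contradicts (ii).

Hence $t^*=\infty$. The set $P$ is isolated after $t_1$, and $U_P(t)<U_P(t_0)+\delta$ at all times.

*A large fragment survives.* First let $m\le7$. Then $\ell=4$, and $P$ has 61 particles and 156 nearest-neighbour bonds, so $U_P(t_0)\le-156V_0$. If every fragment of $P$ had mass at most 6, we would have $U_P\ge-\frac52\cdot61\,V_0=-152.5V_0$. This is impossible for $\delta<3V_0$.

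Now let $r_c<\sqrt3$, with any $m$. Choose $\varepsilon\le1/10$ such that $1+\varepsilon<r_c<\sqrt3(1-\varepsilon)$ and $V(r)-V(1)\ge c(r-1)^2$ for $|r-1|\le\varepsilon$. As long as all distances in $P$ stay within factors $1\pm\varepsilon$ of their initial values, only the original bonds interact. They then satisfy $\sum(r-1)^2\le K\delta$.

Let $\Phi$ be the piecewise affine deformation of the hexagon. No triangle degenerates, so each keeps its orientation. The three side lengths of a triangle determine $\nabla\Phi^{\mathsf T}\nabla\Phi$ on it, and so $\int\operatorname{dist}^2(\nabla\Phi,SO(2))\le K\delta$.

The rigidity theorem of Friesecke, James and Müller [25] states that, on a bounded Lipschitz domain, there is a rotation $O$ with

$$\int|\nabla\Phi-O|^2\le K\int\operatorname{dist}^2(\nabla\Phi,SO(2)).$$

The constant depends on the domain but is unchanged by dilation, so it does not depend on $\ell$.

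Since $\nabla\Phi$ is constant on unit triangles, $|\nabla\Phi-O|\le K\sqrt\delta$ everywhere. The hexagon is convex, so all distances are within factors $1\pm K\sqrt\delta$ of their initial values. Choose $\delta$ with $K\sqrt\delta<\varepsilon/2$. By continuity the factors $1\pm\varepsilon$ are never reached, and $P$ remains one fragment.

In both cases $P$ contains a fragment of mass at least $m$ at every time after $t_1$. A given fragment lies in at most $|P|$ of the hexagons. Hence $\langle F_t(m)\rangle\ge(N/2|P|)\exp(-KC^2m^2/T)$. Absorbing the prefactor into the exponential proves (5). ∎

## IV. Discussion

Reference [9] asked whether the power law continues at very large energy if $N$ is increased. Theorem 2 shows that it does not when $C$ is large, whatever the value of $N$. The tail also falls faster than any exponential. Where Theorem 3 holds for all $m$, the cutoff exponent $\gamma$ of Ref. [11] equals 2, and $m_0$ is of order $\sqrt T/C$. Increasing $N$ at fixed $R$ is a different limit, since it sends $C$ to zero.

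Theorem 1 turns the observed shrinking of the power-law region into an inequality. At late times the fraction of the mass in fragments of mass at least $m$ is at most $\mu m^{-2/d}$. A power law that carries a fixed share of the mass near its upper end must therefore stop by $m$ of order $\mu^{d/2}$. In two dimensions (3) bounds $N^{-1}\sum m^2n(m)$, the quantity that diverges at a percolation threshold. No such threshold exists in this model at any $C>0$.

A transition at finite $R$ is not excluded. However, for a compact planar body with bounded $\Theta$ and $R\ge1$, (3) bounds the largest fragment by $1+KN\sqrt{\ln N/R}$. No macroscopic remnant survives when $R\gg\ln N$.

Equation (6) has the logarithmic form fitted to impact simulations in Ref. [12], although it is only a lower bound. It follows from the cutoff alone. It thus shows, in line with Refs. [11,13], that a slope measured over a fixed range of masses must eventually rise even if the exponent below the cutoff is constant.

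Under its hypotheses, Theorem 1 is optimal up to the logarithm. Take $d=2$ and $r_c<\sqrt3$. Place lattice hexagons of any sizes well apart, and give every particle the expansion velocity of the centre of its hexagon. No force ever acts, and $\sum m^2n(m)$ is of order $N\Theta/C^2$. A single large hexagon among isolated particles shows in the same way that no higher moment is bounded uniformly in $N$.

These velocities are not thermal, and typical fragments at small $C$ may be smaller. Grady's argument [4] predicts masses of order $C^{-2d/3}$, which is consistent with (3) but is not proved here.

We have also not proved that a power law exists at moderate energy, or that its exponent is monotone in $R$. For the range $r_c=3$ of Ref. [9], the upper bounds hold for all masses, but the matching lower bound is limited to $m\le7$ and to a crystalline body. We have not evaluated the constants, so we do not claim that the runs of Ref. [9] lie in the range of Theorem 2.

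## V. Conclusion

We have derived bounds on the energy dependence of the fragment mass distribution from Newton's equations, uniformly in the size of the body and in time. At every energy a moment inequality cuts off the distribution, excludes a critical point at nonzero expansion rate, and gives a lower bound on the effective exponent that rises with the input. At high energy the distribution falls at least as fast as $\exp(-cC^2m^{1+2/d}/T)$. For the nearest-neighbour triangular crystal this form is exact up to the constant in the exponent, and the effective exponent grows linearly with the input energy.

## References

[1] L. Oddershede, P. Dimon and J. Bohr, Phys. Rev. Lett. 71 (1993) 3107.

[2] E.S.C. Ching, S.L. Lui and K.-Q. Xia, Physica A 287 (2000) 83.

[3] C.F. Moukarzel, S.F. Fernández-Sabido and J.C. Ruiz-Suárez, Phys. Rev. E 75 (2007) 061127.

[4] D.E. Grady, J. Appl. Phys. 53 (1982) 322.

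[5] M. Marsili and Y.-C. Zhang, Phys. Rev. Lett. 77 (1996) 3577.

[6] J.A. Åström, F. Ouchterlony, R.P. Linna and J. Timonen, Phys. Rev. Lett. 92 (2004) 245506.

[7] E. Villermaux, Phys. Rev. Lett. 135 (2025) 228201.

[8] B.L. Holian and D.E. Grady, Phys. Rev. Lett. 60 (1988) 1355.

[9] E.S.C. Ching, Y.Y. Yiu and K.F. Lo, Physica A 265 (1999) 119; arXiv:cond-mat/9809172.

[10] A. Diehl, H.A. Carmona, L.E. Araripe, J.S. Andrade Jr. and G.A. Farias, Phys. Rev. E 62 (2000) 4742.

[11] L.E. Araripe, J.S. Andrade Jr. and R.N. Costa Filho, Phys. Rev. E 71 (2005) 036119.

[12] N. Sator, S. Mechkov and F. Sausset, Europhys. Lett. 81 (2008) 44002; arXiv:0709.4150.

[13] G. Timár, F. Kun, H.A. Carmona and H.J. Herrmann, Phys. Rev. E 86 (2012) 016113.

[14] G. Pál, I. Varga and F. Kun, Phys. Rev. E 90 (2014) 062811; arXiv:1503.02221.

[15] F. Kun and H.J. Herrmann, Phys. Rev. E 59 (1999) 2623.

[16] J.A. Åström, B.L. Holian and J. Timonen, Phys. Rev. Lett. 84 (2000) 3061.

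[17] R. Illner, Transport Theory Statist. Phys. 18 (1989) 71.

[18] D. Serre, Estimating the number and the strength of collisions in molecular dynamics, arXiv:1903.05866.

[19] G.M. Graf, Commun. Math. Phys. 132 (1990) 73.

[20] J. Dereziński, Ann. of Math. 138 (1993) 427; J. Dereziński and C. Gérard, Scattering Theory of Classical and Quantum N-Particle Systems (Springer, 1997).

[21] K. Bołbotowski and G. Bouchitté, Sharp inequalities between Zolotarev and Wasserstein distances in $\mathcal P_2(\mathbb R^d)$, arXiv:2511.00232, Theorem 3.1.

[22] R.T. Rockafellar, Convex Analysis (Princeton University Press, 1970), Theorem 24.8.

[23] Ya.G. Sinai, Theor. Math. Phys. 11 (1972) 487.

[24] T.E. Harris, Proc. Cambridge Philos. Soc. 56 (1960) 13.

[25] G. Friesecke, R.D. James and S. Müller, Commun. Pure Appl. Math. 55 (2002) 1461, Theorem 3.1.
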